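\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\Cp}{\mathcal{C}_{\uparrow}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\tes}{\hat{\theta}_n}
\newcommand{\aes}{\hat{\alpha}_n}
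\newcommand{\ges}{\hat{\gamma}_n}
\newcommand{\cil}{\xrightarrow{\mathcal{L}}}
\newcommand{\cip}{\xrightarrow{p}}
\newcommand{\gqaic}{\mathrm{GQAIC}}
\newcommand{\gqbic}{\mathrm{GQBIC}}
\DeclareMathOperator{\tr}{trace}

\title[Gaussian quasi-information criteria under slow sampling]
{Gaussian quasi-information criteria for ergodic L\'evy driven SDE under slow sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the selection of the scale and drift coefficients of an ergodic SDE driven by an unspecified L\'evy process and observed $n$ times with stepsize $h$. The Gaussian quasi-AIC and quasi-BIC of Eguchi and Masuda were justified for $nh^2\to0$ and for lists containing the true coefficients. We embed them as the case $k=1$ in an explicit family of criteria of order $k$, obtained by extrapolation over $k$ lags. The limit theorem for AIC selection holds when $nh^{2k+1}\to0$, and the BIC is consistent when $nh^{2k+1}=o(\log nh)$. Both conditions are necessary, and the asymptotic variances do not depend on $k$. The candidates may be non-nested and all misspecified. For smooth coefficients we thus cover every design with $nh^K\to0$ for some $K$. An aliasing construction shows that outside this range no procedure attains a polynomial rate uniformly, although an enlarged penalty still gives pointwise selection consistency.
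\end{abstract}

\maketitle

\section{Introduction}

Let $(X_{t_j})_{j=0}^n$, $t_j=jh$, be a discrete record of an ergodic solution in $\RR^d$ to the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=A(X_t)dt+C(X_{t-})dZ_t .
\end{equation}
The noise $Z$ is a standardized L\'evy process in $\RR^r$, independent of $X_0$, whose law is unknown. Unless more is stated, the stepsize $h=h_n$ is subject only to
\begin{equation}\label{design}
h\to0,\qquad T_n:=nh\to\infty .
\end{equation}
The task is to choose one of the scale candidates $c_{m_1}(x,\gam_{m_1})$, $m_1\le M_1$, and one of the drift candidates $a_{m_2}(x,\al_{m_2})$, $m_2\le M_2$. Each parameter ranges over a bounded convex domain.

Eguchi and Masuda \cite{EM} approached this problem through the two-stage Gaussian quasi-likelihood function (GQLF) of Euler type. They derived a Gaussian quasi-AIC (GQAIC) and a Gaussian quasi-BIC (GQBIC), found the limiting selection probabilities of the first, and proved consistency of the second \cite[Theorems 5.1 and 5.3]{EM}. These theorems assume that each list contains the true coefficient, that the correct candidates being compared are nested, and that
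\begin{equation}\label{old}
nh^2\to0 .
\end{equation}

Condition \eqref{old} confines the observation period to $T_n=o(1/h)$. It comes from the underlying estimation theory \cite{Mas13,Ueh19}. It is also imposed in the study of misspecified candidates in \cite{EU}, whose consistency claim for the scale was corrected in \cite{EM}. For diffusions, Kessler \cite{Kes} relaxed it to $nh^K\to0$ by expanding conditional moments in powers of the generator. For jump diffusions, Gloter, Loukianova and Mai \cite{GLM} reached $nh^{3-\ep}\to0$ for the drift by filtering out jumps. Amorino and Gloter \cite{AG1,AG2} removed the rate condition with contrasts built from conditional moments of the model, and gave explicit approximations for finite jump activity. Such moments involve the law of the jumps, which is unknown in \eqref{sde}. Masuda, Mercuri and Uehara \cite[Section 2.4]{MMU} point out that, for this reason, \eqref{old} is hard to remove for nonlinear equations of the present type. The recent Schwarz-type criteria of \cite{EM26} and \cite{KU} address other models: volatility regression on a fixed time interval, and structural equation models.

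We remove \eqref{old} without estimating the L\'evy measure. In the GQLF we replace each increment, and its square, by a fixed linear combination over the lags $1,\dots,k$. The choice $k=1$ gives the GQLF of \cite{EM}. Assuming that $A$ and $C$ have $2k$ derivatives, we prove the following.
\begin{enumerate}
\item The GQBIC of order $k$ is consistent if $nh^{2k+1}=o(\log T_n)$. The limit theorem for GQAIC selection holds if $nh^{2k+1}\to0$, with a limit that does not depend on $k$. Neither correct specification nor nesting is needed (Theorems \ref{thm:bicsel} and \ref{thm:aicsel}).
\item Both conditions are necessary, for every $k$ (Proposition \ref{prop:sharp}). In particular, the exact ranges of the original criteria are $nh^3=o(\log T_n)$ and $nh^3\to0$.
\item The AIC bias correction and the free-energy expansion hold under \eqref{design} alone (Theorems \ref{thm:aic} and \ref{thm:bic}). So does selection consistency, after an explicit increase of the penalty.
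\item Uniformly over classes of smooth, possibly misspecified equations, estimation at rate $\sqrt{T_n}$ and selection at resolution $T_n^{-1}\log T_n$ are possible if and only if $nh^K\to0$ for some $K$ (Theorem \ref{thm:iff}).
\end{enumerate}
For $h=n^{-\tau}$, the range $1/2<\tau<1$ of \cite{EM} thus becomes the full range $0<\tau<1$.

Several ingredients are borrowed. The weights are those of Richardson extrapolation, which Stanton \cite{Sta} used for nonparametric estimation of diffusions. In that problem they inflate the variance, as Fan and Zhang \cite{FZ} showed. Wanner and Mezi\'c \cite{WM} bound the orders of the bias and variance of such multistep schemes in least-squares identification of diffusions. Misspecification is handled through a Poisson equation, as in \cite{Bha,Ueh19}. The AIC penalty has the trace form of \cite{KK} and is estimated by batch means \cite{Car}. Aliasing is a classical obstruction for linear systems \cite{Phi}. The two main steps here are Lemma \ref{lem:couple}, which couples the GQLF of every order to one continuous-time functional, and the construction in Section \ref{sec:pfiff}, which produces exact aliasing while every derivative of the drift stays bounded.

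Section \ref{sec:pre} introduces the extrapolated GQLF and its estimator. Sections \ref{sec:aic} and \ref{sec:bic} derive the two criteria, and Section \ref{sec:sel} gives their selection properties. Section \ref{sec:opt} shows that the sampling conditions cannot be weakened. All proofs are in Section \ref{sec:pf}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
We write $|\cdot|$ for the Euclidean or Frobenius norm, $U^{\otimes2}=UU^\top$, $U[V]=\tr(UV^\top)$ and $U[u,v]=u^\top Uv$. The class $\Cp^l$ consists of the $\mathcal C^l$ functions on $\RR^d$ whose derivatives of orders $0,\dots,l$ grow at most polynomially. The symbol $R(x)$ stands for $K(1+|x|)^K$ with a constant $K$ that may change at each occurrence. This constant, like the one implicit in $\lesssim$, may depend on $k$ and on the order of a moment, but not on $n$, on time indices or on parameters.

Let $(\mcf_t)$ be the filtration generated by $(X_0,Z)$, let $P_t$ be the semigroup of $X$, and let $\nu$ be the L\'evy measure of $Z$. We write $E_x$ for expectation when $X_0=x$, $E_{j-1}=E[\,\cdot\,|\mcf_{t_{j-1}}]$, $f_{j-1}=f(X_{t_{j-1}})$, and $\|\cdot\|_q$ for the $L^q(P)$-norm. The notation $\zeta_n=O^*(\rho_n)$ means $\|\zeta_n\|_q=O(\rho_n)$ for every $q$, and $o^*(1)$ is defined likewise. An $O^*(1)$ sequence that tends to $0$ in probability is $o^*(1)$.

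Until Section \ref{sec:sel} we work with one pair of candidates $c(x,\gam)$, $a(x,\al)$, where $\theta=(\gam,\al)\in\Theta=\Theta_\gam\times\Theta_\al\subset\RR^{p_\gam}\times\RR^{p_\al}$. Put $S=c^{\otimes2}$ and $S_0=C^{\otimes2}$.

\subsection{Two-stage extrapolated Gaussian quasi-likelihood estimation}
Fix an integer $k\ge1$.

\begin{ass}[Moments]\label{A1}
The variable $Z_1$ has mean $0$, covariance $I_r$, and moments of all orders.
\end{ass}

\begin{ass}[Smoothness]\label{A2}
\textup{(i)} $A$ and $C$ are globally Lipschitz and belong to $\Cp^{2k}$.
\textup{(ii)} For $i\le1$ and $l\le3$, the derivatives $\p_x^i\p_\theta^l(a,c)$ are continuous on $\RR^d\times\overline\Theta$ and bounded by $R(x)$. The matrix $S$ is invertible and $|S^{-1}(x,\gam)|\le R(x)$.
\end{ass}

\begin{ass}[Stability]\label{A3}
There is a probability measure $\mu$ and, for each $q>0$, a constant $K_q$ such that $\sup_tE|X_t|^q\le K_q$ and
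\[
|P_tf(x)-\mu(f)|\le K_qe^{-t/K_q}(1+|x|^q)\qquad\text{whenever }|f|\le1+|\cdot|^q .
\]
\end{ass}

It follows that $\mu$ is invariant and has all moments.

Let $w_l=(-1)^{l-1}l^{-1}\binom kl$. A $k$th difference annihilates polynomials of degree less than $k$, so
\begin{equation}\label{weights}
\sum_{l=1}^kw_l\,l=1,\qquad\sum_{l=1}^kw_l\,l^i=0\quad(2\le i\le k).
\end{equation}
For $j\le n_k:=n-k+1$ put
\[
D_j=\sum_{l=1}^kw_l\,(X_{t_{j-1+l}}-X_{t_{j-1}}),\qquad
Q_j=\sum_{l=1}^kw_l\,(X_{t_{j-1+l}}-X_{t_{j-1}})^{\otimes2}.
\]
The \emph{GQLF of order $k$} is the pair
\begin{align*}
\HH_{1,n}(\gam)&=-\frac12\sum_{j=1}^{n_k}\left\{h\log\det S_{j-1}(\gam)+S_{j-1}^{-1}(\gam)[Q_j]\right\},\\
\HH_{2,n}(\gam,\al)&=\sum_{j=1}^{n_k}\Big\{S_{j-1}^{-1}(\gam)[D_j,a_{j-1}(\al)]-\frac h2S_{j-1}^{-1}(\gam)[a_{j-1}(\al)^{\otimes2}]\Big\}.
\end{align*}
Let $\ges$ maximize $\HH_{1,n}$ over $\overline\Theta_\gam$, let $\aes$ maximize $\HH_{2,n}(\ges,\cdot)$ over $\overline\Theta_\al$, and put $\tes=(\ges,\aes)$. For $k=1$, $\HH_{2,n}$ is the second-stage GQLF of \cite{EM}, and $\HH_{1,n}$ is $h$ times their first-stage GQLF, up to a constant common to all models. The factor $1/h$ in their scale penalties is therefore absent from ours.

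It is convenient to treat both stages at once. In the Euclidean space $\VV=\RR\times\RR^d\times\RR^{d\times d}$ put
\begin{gather*}
\Phi_j=(h,D_j,Q_j),\qquad F=(1,A,S_0),\\
g_1=-\tfrac12\big(\log\det S,\,0,\,S^{-1}\big),\qquad
g_2=\big(-\tfrac12S^{-1}[a^{\otimes2}],\,S^{-1}a,\,0\big).
\end{gather*}
Then $\HH_{i,n}(\theta)=\sum_jg_i(X_{t_{j-1}},\theta)\cdot\Phi_j$. The limit contrasts are $\YY_i(\theta)=\mu(g_i(\cdot,\theta)\cdot F)$.

\begin{ass}[Identifiability]\label{A4}
There are $\chi>0$ and points $\gam^*\in\Theta_\gam$, $\al^*\in\Theta_\al$ at distance at least $\chi$ from the boundaries such that, for all $\gam$ and $\al$,
\[
\textup{(i)}\ \ \YY_1(\gam)-\YY_1(\gam^*)\le-\chi|\gam-\gam^*|^2,\qquad
\textup{(ii)}\ \ \YY_2(\gam^*,\al)-\YY_2(\gam^*,\al^*)\le-\chi|\al-\al^*|^2 .
\]
\end{ass}

We call $\theta^*=(\gam^*,\al^*)$ the optimal value. The model is \emph{correct} if $c(\cdot,\gam^*)=C$ and $a(\cdot,\al^*)=A$; we do not assume this. For $k=1$ and a correct model, Assumptions \ref{A1}--\ref{A4} follow from those of \cite{EM}.

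Let $\psi$ be the column with blocks $\psi_\gam=\p_\gam g_1$ and $\psi_\al=\p_\al g_2$. When the parameter is omitted in $\psi$ or in a derivative of $g_2$, it equals $\theta^*$. Put
\[
\Gam=\begin{pmatrix}\Gam_\gam&0\\ \Gam_{\al\gam}&\Gam_\al\end{pmatrix}
:=-\begin{pmatrix}\p_\gam^2\YY_1&0\\ \p_\al\p_\gam^\top\YY_2&\p_\al^2\YY_2\end{pmatrix}(\theta^*).
\]
The diagonal blocks are positive definite by Assumption \ref{A4}. Let $\Xi_t=(t,X_t-X_0,[X]_t)$, where $[X]$ is the matrix of quadratic covariations. For $\VV$-valued $g,g'\in\Cp^1$ define
\[
J_t(g)=\int_0^tg(X_{s-})\cdot d\Xi_s-t\,\mu(g\cdot F),\qquad
\sigma(g,g')=\lim_{t\to\infty}t^{-1}E[J_t(g)J_t(g')].
\]
The limit exists by Lemma \ref{lem:clt}, and it involves neither $k$ nor $h$. For columns of functions, $\sigma$ denotes the corresponding matrix. Let $\GG$ be a centered Gaussian field with covariance $\sigma$.

\begin{thm}\label{thm:est}
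Under Assumptions \ref{A1}--\ref{A4} there are nonrandom $\theta_n^*=\theta^*+O(h^k)$ such that, for every continuous $f$ of polynomial growth,
\[
E\big[f\big(\sqrt{T_n}(\tes-\theta_n^*)\big)\big]\to E\big[f\big(\Gam^{-1}\GG(\psi)\big)\big].
\]
If $nh^{2k+1}\to0$, the same holds with $\theta^*$ in place of $\theta_n^*$.
\end{thm}

\begin{rem}[No loss of precision]\label{rem:correct}
In a correct model $\Gam_{\al\gam}=0$ and $\psi\cdot F\equiv0$, so $J(\psi)$ is a martingale. Its predictable variation gives $\sigma(\psi_\al,\psi_\al)=\Gam_\al$ and, with $\omega=-\frac12(\p_\gam S^{-1})[(Cz)^{\otimes2}]$,
\[
W_\gam:=\sigma(\psi_\gam,\psi_\gam)=\iint\omega^{\otimes2}\,\nu(dz)\,d\mu,\qquad
\sigma(\psi_\al,\psi_\gam)=\iint S^{-1}[\p_\al a,Cz]\,\omega^\top\nu(dz)\,d\mu .
\]
Hence for every $k$ the limit law is the one obtained in \cite{Mas13,EM} under \eqref{old}.
\end{rem}

\section{Gaussian quasi-AIC}\label{sec:aic}

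Let $\overline\HH_{i,n}(\theta)=E[\HH_{i,n}(\theta)]$. Then $\overline\HH_{i,n}(\tes)$ is the expected fit of the estimated model to an independent copy of the data. Akaike's principle asks for an estimate of the bias
\[
\mfb_{i,n}=E\big[\HH_{i,n}(\tes)-\overline\HH_{i,n}(\tes)\big],\qquad i=1,2.
\]
Its limit turns out to be
\[
\mfb_1=\tr\{\Gam_\gam^{-1}\sigma(\psi_\gam,\psi_\gam)\},\qquad
\mfb_2=\tr\{\Gam^{-1}\sigma(\psi,\p_\theta g_2)\}.
\]

Cut $\{1,\dots,n_k\}$ into consecutive batches $B_1,\dots,B_{\ell_n}$ of $\lceil\sqrt{T_n}/h\rceil$ indices each, discarding the remainder. Let $\hat\sigma_n(g,g')$ be the sample covariance, over $b\le\ell_n$, of the quantities $(h\,\#B_b)^{-1/2}\sum_{j\in B_b}g_{j-1}\cdot\Phi_j$ and their analogues for $g'$. Define $\hat\Gam_n$ and its block $\hat\Gam_{\gam,n}$ like $\Gam$, with $(T_n^{-1}\HH_{i,n},\tes)$ in place of $(\YY_i,\theta^*)$. Following the truncation idea of \cite[Section 3.2]{EM}, put $U^-=U^{-1}$ if the inverse exists and $|U^{-1}|\le\sqrt{T_n}$, and $U^-=0$ otherwise. Finally, let
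\begin{gather*}
\hat\mfb_{1,n}=\tr\big\{\hat\Gam_{\gam,n}^-\,\hat\sigma_n\big(\psi_\gam(\ges),\psi_\gam(\ges)\big)\big\},\qquad
\hat\mfb_{2,n}=\tr\big\{\hat\Gam_n^-\,\hat\sigma_n\big(\psi(\tes),\p_\theta g_2(\tes)\big)\big\},\\
\gqaic_{i,n}=-2\HH_{i,n}(\tes)+2\hat\mfb_{i,n}.
\end{gather*}
The first-stage statistic involves no drift candidate.

\begin{thm}\label{thm:aic}
Under Assumptions \ref{A1}--\ref{A4}, $\mfb_{i,n}\to\mfb_i$ and $\hat\mfb_{i,n}=\mfb_i+o^*(1)$ for $i=1,2$. Consequently
\[
E\big[\gqaic_{i,n}+2\overline\HH_{i,n}(\tes)\big]\to0 .
\]
\end{thm}

In a correct model, Remark \ref{rem:correct} gives
\begin{equation}\label{bcorrect}
\mfb_1=\tr(\Gam_\gam^{-1}W_\gam),\qquad
\mfb_2=p_\al+\tr\{\Gam_\gam^{-1}\sigma(\psi_\gam,\p_\gam g_2)\}.
\end{equation}
These are the corrections of \cite[Theorem 3.3]{EM}. The last trace is the same for all correct drift candidates, and it is the limit of the term left unevaluated there.

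\section{Gaussian quasi-BIC}\label{sec:bic}

Let $\pi_1$ and $\pi_2$ be bounded prior densities on $\Theta_\gam$ and $\Theta_\al$, continuous and positive at $\gam^*$ and $\al^*$ respectively.

\begin{thm}\label{thm:bic}
Under Assumptions \ref{A1}--\ref{A4},
\begin{align*}
-2\log\int e^{\HH_{1,n}(\gam)}\pi_1(\gam)d\gam&=-2\HH_{1,n}(\ges)+p_\gam\log T_n+O_p(1),\\
-2\log\int e^{\HH_{2,n}(\ges,\al)}\pi_2(\al)d\al&=-2\HH_{2,n}(\tes)+p_\al\log T_n+O_p(1).
\end{align*}
\end{thm}

For $k=1$ these are the two expansions on which the GQBIC of \cite{EM} rests. There they are obtained for correct models under \eqref{old} and a polynomial lower bound on $T_n$. We define
\[
\gqbic_{1,n}=-2\HH_{1,n}(\ges)+p_\gam\lambda_n,\qquad
\gqbic_{2,n}=-2\HH_{2,n}(\tes)+p_\al\lambda_n,
\]
where $\lambda_n=\log T_n$ unless stated otherwise.

\section{Model comparison and asymptotic selection probabilities}\label{sec:sel}

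We use the stepwise rule of \cite{EM} with either criterion. The index $\hat m_{1,n}$ minimizes the first-stage statistic. With that scale candidate, $\hat m_{2,n}$ minimizes the second-stage statistic. Superscripts $(m_1)$ and $(m_2|m_1)$ indicate the candidates used. Let $\mfM_1$ be the set of indices maximizing $\max_\gam\YY_1^{(m_1)}(\gam)$.

\begin{ass}\label{A5}
Assumptions \ref{A1}--\ref{A3} hold for all candidates. Moreover:
\begin{enumerate}
\item[(i)] Each $m_1\in\mfM_1$ satisfies Assumption \ref{A4}\textup{(i)}, and the function $S_{m_1}(\cdot,\gam_{m_1}^*)$ is the same for all $m_1\in\mfM_1$.
\item[(ii)] Let $\mfM_2$ be the set of indices maximizing $\max_\al\YY_2^{(m_2|m_1)}(\gam_{m_1}^*,\al)$, which by \textup{(i)} does not depend on $m_1\in\mfM_1$. Each $m_2\in\mfM_2$ satisfies Assumption \ref{A4}\textup{(ii)}, and the function $a_{m_2}(\cdot,\al_{m_2}^*)$ is the same for all $m_2\in\mfM_2$.
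\end{enumerate}
\end{ass}

Thus each list offers one best approximation to the true coefficient, which several candidates may share. In the setting of \cite{EM} this approximation is the true coefficient itself. Let $\mfM_i^*$ consist of the members of $\mfM_i$ with the smallest parameter dimension.

\begin{thm}\label{thm:bicsel}
Suppose that Assumption \ref{A5} holds, that $\lambda_n/T_n\to0$, and that $\lambda_n/(1+nh^{2k+1})\to\infty$. Then the GQBIC of order $k$ satisfies
\[
P\big(\hat m_{1,n}\in\mfM_1^*,\ \hat m_{2,n}\in\mfM_2^*\big)\to1 .
\]
This applies to $\lambda_n=\log T_n$ when $nh^{2k+1}=o(\log T_n)$, and to $\lambda_n=\log T_n+nh^{2k}$ under \eqref{design} alone.
\end{thm}

For $(m_1,m_2)\in\mfM_1\times\mfM_2$, let $(u_\gam,u_\al)=\Gam^{-1}\GG(\psi)$ be computed in that model, with the same field $\GG$ for all models. Put
\[
\xi_1^{(m_1)}=2\mfb_1-\Gam_\gam[u_\gam^{\otimes2}],\qquad
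\xi_2^{(m_2|m_1)}=2\mfb_2-\Gam_\al[u_\al^{\otimes2}].
\]

\begin{thm}\label{thm:aicsel}
Under Assumption \ref{A5}, the GQAIC of order $k$ has the following properties.
\begin{enumerate}
\item[(i)] $P(\hat m_{1,n}\in\mfM_1,\ \hat m_{2,n}\in\mfM_2)\to1$.
\item[(ii)] If $nh^{2k+1}\to0$, then, jointly over $m_i,m_i'\in\mfM_i$,
\begin{align*}
\gqaic_{1,n}^{(m_1)}-\gqaic_{1,n}^{(m_1')}&\cil\xi_1^{(m_1)}-\xi_1^{(m_1')},\\
\gqaic_{2,n}^{(m_2|m_1)}-\gqaic_{2,n}^{(m_2'|m_1)}&\cil\xi_2^{(m_2|m_1)}-\xi_2^{(m_2'|m_1)}.
\end{align*}
If these limits are almost surely nonzero for $m_i\ne m_i'$, then $(\hat m_{1,n},\hat m_{2,n})$ converges in law to the stepwise minimizer of $(\xi_1,\xi_2)$.
\end{enumerate}
If $k=1$ and the optimal candidates are correct, the same conclusions hold with the penalties of \cite{EM} in place of $\hat\mfb_{i,n}$.
\end{thm}

For two nested correct candidates, (ii) gives the weighted chi-squared probabilities of \cite[Theorem 5.1]{EM}. If $Z$ is Gaussian and the scale is correct, then $\xi_1=0$, and (ii) does not determine the first-stage choice.

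\section{Optimality of the sampling conditions}\label{sec:opt}

The conditions of Section \ref{sec:sel} are necessary for the criteria of a given order, even for correct nested models.

\begin{prop}\label{prop:sharp}
Fix $k\ge1$ and a design \eqref{design}. In each case below there are an equation \eqref{sde} with $d=1$ and two nested correct scale candidates, satisfying all our assumptions, with the stated behavior along a subsequence.
\begin{enumerate}
\item[(i)] If $nh^{2k+1}\not\to0$, the probability that the GQAIC selects the larger candidate has a limit strictly above the value $P(\chi_1^2>2)$ corresponding to Theorem \ref{thm:aicsel}\textup{(ii)}.
\item[(ii)] If $nh^{2k+1}\ne o(\log T_n)$, the probability that the GQBIC selects the larger candidate tends to $1$.
\end{enumerate}
\end{prop}

Since $n$ and $h$ are known, the order can be read off from the design:
\[
k_n=\min\{k\ge1:\ nh^{2k}\le1\}.
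\]
Under \eqref{old} we have $k_n=1$ eventually. If $nh^K\to0$ for some $K$, then $k_n$ is eventually bounded and $nh^{2k_n+1}\to0$. For smooth $A$ and $C$, all the preceding theorems then hold with $k=k_n$, as one sees by splitting into finitely many subsequences. We now ask whether any procedure can go further.

Fix one scale candidate and two drift candidates with $p_{\al_1}<p_{\al_2}$, such that every function $a_1(\cdot,\al_1)$ is of the form $a_2(\cdot,\al_2)$. A set $\mcp$ of data-generating mechanisms $P=(A,C,\mathcal L(Z),\mathcal L(X_0))$ is called \emph{regular} if, for every $k$, both models satisfy Assumptions \ref{A1}--\ref{A4} with constants and moment bounds independent of $P$. Let $\theta^*(P)$ be the optimal value in the larger model, and let
\[
\delta(P)=\max_\al\YY_2^{(2)}(\gam^*,\al)-\max_\al\YY_2^{(1)}(\gam^*,\al)\ge0
\]
be the gain from using that model. The error of a selection rule $\tilde m_n\in\{1,2\}$ at resolution $\delta$ is
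\[
\mathcal R_n(\tilde m_n,\delta)=\sup_{P\in\mcp:\,\delta(P)=0}P(\tilde m_n=2)+\sup_{P\in\mcp:\,\delta(P)\ge\delta}P(\tilde m_n=1),
\]
with $\sup\emptyset=0$.

\begin{thm}\label{thm:iff}
Fix a design \eqref{design}.
\begin{enumerate}
\item[(i)] Suppose that $nh^K\to0$ for some $K$. Then for every regular $\mcp$ and every $q>0$, the estimator and the GQBIC of order $k_n$ satisfy
\[
\limsup_n\sup_{P\in\mcp}E_P\big|\sqrt{T_n}(\tes-\theta^*(P))\big|^q<\infty,\qquad
\mathcal R_n\big(\hat m_{2,n},\,p_{\al_2}T_n^{-1}\log T_n\big)\to0 .
\]
\item[(ii)] Suppose that $nh^K\to0$ for no $K$. Then there are candidates with $d=3$ and a regular $\mcp$ such that, for all $\ep>0$, all estimators $\tilde\theta_n$ and all rules $\tilde m_n$,
\[
\limsup_n\sup_{P\in\mcp}P\big(|\tilde\theta_n-\theta^*(P)|\ge T_n^{-\ep}\big)\ge\frac12,\qquad
\limsup_n\mathcal R_n(\tilde m_n,T_n^{-\ep})\ge1 .
\]
\end{enumerate}
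\end{thm}

Part (ii) is a minimax statement over a class that includes misspecified drifts. It does not decide whether a single fixed correct model can be estimated at rate $\sqrt{T_n}$ when $h$ decays more slowly than every power of $n$.

\section{Proofs}\label{sec:pf}

Throughout, $n$ is large and $T:=n_kh$. Since $T_n-T\to0$, we may use $T$ in place of $T_n$. We use three standard inequalities, for $q\ge2$.
\begin{itemize}
\item (Rosenthal; \cite[Theorem 2.12]{HH}.) Martingale differences $\zeta_i$ with respect to $(\mathcal G_i)$ satisfy
$E|\sum\zeta_i|^q\lesssim E(\sum E[\zeta_i^2|\mathcal G_{i-1}])^{q/2}+\sum E|\zeta_i|^q$.
\item (Kunita; \cite[Section 4.4]{App}.) If $Y$ is a centered L\'evy process with all moments, $H$ is predictable and $0\le t-s\le1$, then $E|\int_s^tH\,dY|^q\lesssim\int_s^tE|H_u|^qdu$.
\item (Sobolev.) If $q>\dim\Theta$, a $\mathcal C^1$ random field $U$ satisfies $\|\sup_\theta|U|\|_q\lesssim\sup_\theta(\|U\|_q+\|\p_\theta U\|_q)$.
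\end{itemize}
Kunita's inequality and Gronwall's lemma give, for $t\le1$, $q\ge2$ and $f\in\Cp^1$,
\begin{equation}\label{short}
E_x|X_t-x|^q\le tR(x),\qquad E_x\big[|f(X_t)-f(x)|^2R(X_t)\big]\le tR(x).
\end{equation}
The second bound follows from the first because $|f(y)-f(x)|^2R(y)\le R(x)(|y-x|^2+|y-x|^K)$ for some $K\ge2$.

\subsection{Auxiliary lemmas}

\begin{lem}\label{lem:bias}
We have $E_{j-1}\Phi_j=hF_h(X_{t_{j-1}})$ for a function $F_h$ with $|F_h-F|\le h^kR$. For $q\ge2$, $E_{j-1}|\Phi_j|^q\le hR(X_{t_{j-1}})$.
\end{lem}

\begin{proof}
The second claim follows from \eqref{short}. Let $\Sigma=I_r-\int z^{\otimes2}\nu(dz)$ be the Gaussian covariance of $Z$. For $f\in\Cp^2$, It\^o's formula gives $P_tf=f+\int_0^tP_s\mca f\,ds$, where
\[
\mca f(x)=\p f\cdot A(x)+\tfrac12\p^2f[C\Sigma C^\top](x)+\int\!\!\int_0^1(1-s)\,\p^2f(x+sC(x)z)[(C(x)z)^{\otimes2}]\,ds\,\nu(dz).
\]
Let $f\in\Cp^{l+2}$ with $l\le2k$. The $x$-derivatives of the integrand up to order $l$ are bounded by $R(x)|z|^2R(z)$, which is $\nu$-integrable. Hence $\mca f\in\Cp^l$.

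If $f$ is a polynomial of degree at most $2$, then $\mca f=\p f\cdot A+\frac12\p^2f[S_0]\in\Cp^{2k}$. Therefore $\mca^if\in\Cp^{2(k+1-i)}$ for $1\le i\le k+1$, and
\[
P_tf-f=\sum_{i=1}^k\frac{t^i}{i!}\mca^if+\int_0^t\frac{(t-s)^k}{k!}P_s\mca^{k+1}f\,ds .
\]
By \eqref{weights} and \eqref{short}, $|\sum_lw_l(P_{lh}f-f)-h\mca f|\le h^{k+1}R$. The entries of $y\mapsto y-x$ and $y\mapsto(y-x)^{\otimes2}$ are combinations of fixed monomials in $y$ with coefficients polynomial in $x$. At $y=x$ these two maps vanish, and their images under $\mca$ equal $A(x)$ and $S_0(x)$. This proves the first claim.
\end{proof}

A \emph{block} is a set $B\subset\{1,\dots,n_k\}$ of consecutive indices with length $L:=h\,\#B\ge1$. Put
\[
\GG_B(g)=L^{-1/2}\sum_{j\in B}\{g_{j-1}\cdot\Phi_j-h\mu(g\cdot F_h)\},\qquad\GG_n=\GG_{\{1,\dots,n_k\}}.
\]

\begin{lem}\label{lem:mom}
The following bounds hold uniformly in $n$, in $B$, and in measurable $f,g$ obeying the stated conditions.
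\begin{enumerate}
\item[(i)] If $|f|\le R$ and $\mu(f)=0$, then $\|h\sum_{j\in B}f_{j-1}\|_q\lesssim\sqrt L$.
\item[(ii)] If $|g|\le R$, then $\|\GG_B(g)\|_q\lesssim1$ and $|E\GG_B(g)|\lesssim L^{-1/2}$.
\item[(iii)] If $g$ is $\mathcal C^1$ in $\theta$ and $|g|+|\p_\theta g|\le R$, then $\|\sup_\theta|\GG_B(g(\cdot,\theta))|\|_q\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\Delta\in[1,2]$, the function $u=\sum_{i\ge0}P_{i\Delta}f$ satisfies $|u|\le R$ and $f=u-P_\Delta u$. Hence
\begin{equation}\label{skeleton}
\sum_{i=0}^{m-1}f(X_{s+i\Delta})=u(X_s)-u(X_{s+m\Delta})+\sum_{i=1}^m\{u(X_{s+i\Delta})-P_\Delta u(X_{s+(i-1)\Delta})\},
\end{equation}
which has $L^q$-norm $\lesssim\sqrt m$ by Rosenthal's inequality. Take $\Delta=h\lceil1/h\rceil$ and split $B$ into residue classes modulo $\lceil1/h\rceil$. There are at most $2/h$ classes, each with at most $2L$ elements. Summing over them gives (i).

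(ii) With $f=g\cdot F_h-\mu(g\cdot F_h)$,
\begin{equation}\label{split}
\sqrt L\,\GG_B(g)=\sum_{j\in B}g_{j-1}\cdot(\Phi_j-E_{j-1}\Phi_j)+h\sum_{j\in B}f_{j-1}.
\end{equation}
Within each residue class modulo $k$, the terms of the first sum are martingale differences. By Lemma \ref{lem:bias} and Rosenthal's inequality, its $q$th moment is $\lesssim L^{q/2}+L$. Part (i) bounds the second sum. The mean of \eqref{split} is bounded because $|Ef(X_t)|\lesssim e^{-t/K}$.

(iii) Apply Sobolev's inequality and (ii).
\end{proof}

The next lemma explains why extrapolation costs no variance. The overlapping increments of lag $l$ cover each time point $l$ times, and $\sum_llw_l=1$.

\begin{lem}\label{lem:couple}
Let $g\in\Cp^1$ and $\bigcup_{j\in B}(t_{j-1},t_j]=(s_0,s_0+L]$. Then
\[
\big\|\GG_B(g)-L^{-1/2}\{J_{s_0+L}(g)-J_{s_0}(g)\}\big\|_2\lesssim\sqrt h .
\]
\end{lem}

\begin{proof}
The process
\[
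\widetilde\Xi_t:=\Xi_t-\int_0^tF(X_s)ds=\Big(0,\ \int_0^tC(X_{s-})dZ_s,\ \int_0^tC(X_{s-})\,d([Z]_s-sI_r)\,C(X_{s-})^\top\Big)
\]
is a stochastic integral with respect to a centered L\'evy process with all moments. Put $U_t=\int_0^tg(X_{s-})\cdot d\widetilde\Xi_s$ and $\bar g=g\cdot F-\mu(g\cdot F)$. Then $J_t(g)=U_t+\int_0^t\bar g(X_s)ds$. We compare these two terms with the two sums in \eqref{split}.

\emph{Step 1.} Integration by parts gives $(X_t-X_s)^{\otimes2}=[X]_t-[X]_s+I+I^\top$ with $I=\int_s^t(X_{u-}-X_s)\,dX_u^\top$. By \eqref{short}, $E[|I|^2|\mcf_s]\le(t-s)^2R(X_s)$ for $t-s\le1$. The same bound holds for $\int_s^tF(X_u)du$. Therefore
\begin{equation}\label{rj}
\Phi_j=\sum_lw_l(\widetilde\Xi_{t_{j-1+l}}-\widetilde\Xi_{t_{j-1}})+r_j,\qquad E_{j-1}|r_j|^2\le h^2R(X_{t_{j-1}}).
\end{equation}
It follows that $g_{j-1}\cdot(\Phi_j-E_{j-1}\Phi_j)=\sum_lw_l(U_{t_{j-1+l}}-U_{t_{j-1}})+r_j'$, where
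\[
r_j'=g_{j-1}\cdot(r_j-E_{j-1}r_j)+\sum_lw_l\int_{t_{j-1}}^{t_{j-1+l}}(g_{j-1}-g(X_{s-}))\cdot d\widetilde\Xi_s .
\]
The variable $r_j'$ is $\mcf_{t_{j-1+k}}$-measurable and $E_{j-1}r_j'=0$. By \eqref{short} and \eqref{rj}, $\|r_j'\|_2\lesssim h$. Orthogonality within residue classes modulo $k$ gives $\|\sum_{j\in B}r_j'\|_2\lesssim\sqrt{hL}$. Moreover,
\[
\sum_{j\in B}(U_{t_{j-1+l}}-U_{t_{j-1}})=\sum_{i=0}^{l-1}(U_{s_0+L+ih}-U_{s_0+ih}),
\]
which differs from $l(U_{s_0+L}-U_{s_0})$ by $O(\sqrt h)$ in $L^2$. By \eqref{weights}, the first sum in \eqref{split} is thus within $O(\sqrt{hL})$ of $U_{s_0+L}-U_{s_0}$ in $L^2$.

\emph{Step 2.} In \eqref{split} we have $|f-\bar g|\le h^kR$ and $\mu(f-\bar g)=0$. By Lemma \ref{lem:mom}(i), replacing $f$ by $\bar g$ costs $O(h^k\sqrt L)$. Let $e_j=\int_{t_{j-1}}^{t_j}(\bar g(X_s)-\bar g_{j-1})ds$. By \eqref{short}, $\|e_j\|_2\lesssim h^{3/2}$, so $\|\sum_{j\in B}(e_j-E_{j-1}e_j)\|_2\lesssim h\sqrt L$. Finally, $E_{j-1}e_j=hf_h(X_{t_{j-1}})$ with $f_h=h^{-1}\int_0^h(P_s\bar g-\bar g)ds$. Here $|f_h|\le\sqrt h\,R$, and $\mu(f_h)=0$ because $\mu$ is invariant. Lemma \ref{lem:mom}(i) gives $\|\sum_{j\in B}E_{j-1}e_j\|_2\lesssim\sqrt{hL}$.
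\end{proof}

\begin{lem}\label{lem:clt}
For $g,g'\in\Cp^1$ the limit $\sigma(g,g')$ exists and $\hat\sigma_n(g,g')=\sigma(g,g')+o^*(1)$. The finite-dimensional distributions of $\GG_n$ on $\Cp^1$ converge to those of $\GG$.
\end{lem}

\begin{proof}
By linearity it suffices to consider a single $g=g'$. The function $u=\int_0^\infty P_t\bar g\,dt$ satisfies $|u|\le R$ and $P_tu-u=-\int_0^tP_s\bar g\,ds$. Hence $\mathsf M_t=J_t(g)+u(X_t)-u(X_0)$ is a martingale. Given $\mcf_s$, its increment over $(s,s+t]$ has the law of $\mathsf M_t$ started from $X_s$, and $\sup_{t\le1}E_x|\mathsf M_t|^q\le R(x)$. Put $v(x)=E_x\mathsf M_1^2$. Splitting into unit intervals and using Assumption \ref{A3}, we obtain for $L\ge1$
\begin{equation}\label{mart}
\|\mathsf M_{s+L}-\mathsf M_s\|_q\lesssim\sqrt L,\qquad|E_x\mathsf M_L^2-L\mu(v)|\le R(x).
\end{equation}
Since $\mathsf M_t-J_t(g)$ is bounded in $L^2$, the limit $\sigma(g,g)$ exists and equals $\mu(v)$.

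The unit increments of $\mathsf M$ have bounded fourth moments and conditional variances $v(X_{i-1})$. The averages of these variances tend to $\mu(v)$ by \eqref{skeleton}. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives $T^{-1/2}\mathsf M_T\cil N(0,\mu(v))$. By Lemma \ref{lem:couple}, $\GG_n(g)$ has the same limit.

A sample covariance is unchanged by a common shift, so $\hat\sigma_n(g,g)$ is the sample variance of the $\GG_{B_b}(g)$. It is $O^*(1)$ by Lemma \ref{lem:mom}. Both the batch length $L$ and the number $\ell_n$ tend to infinity. Put $\eta_b=L^{-1/2}(\mathsf M_{bL}-\mathsf M_{(b-1)L})$ and $v_b=E[\eta_b^2|\mcf_{(b-1)L}]$. By Lemma \ref{lem:couple}, $\max_b\|\GG_{B_b}(g)-\eta_b\|_2\to0$. By \eqref{mart}, $\max_b\|v_b-\mu(v)\|_2\to0$. Also, $(\eta_b)$ and $(\eta_b^2-v_b)$ are $L^2$-bounded martingale differences, so their averages tend to $0$. Hence $\hat\sigma_n(g,g)\cip\mu(v)$.
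\end{proof}

The last lemma is deterministic. Let $D$ be a bounded convex domain. We say that $y:\overline D\to\RR$ has a \emph{$\chi$-peak} at $\vt^*$ if $D$ contains the open ball of radius $\chi$ about $\vt^*$ and $y(\vt)-y(\vt^*)\le-\chi|\vt-\vt^*|^2$ on $\overline D$.

\begin{lem}\label{lem:det}
Let $y\in\mathcal C^3(\overline D)$ have a $\chi$-peak at $\vt^*$, and put $G=-\p^2y(\vt^*)$. Let $e\in\mathcal C^2(\overline D)$ and $\ep=\sup(|\p e|+|\p^2e|)$. Let $\hat\vt=\vt^*+u$ maximize $z=y+e$ over $\overline D$. With constants depending only on $D$, $\chi$ and a bound on $\|y\|_{\mathcal C^3}$:
\begin{enumerate}
\item[(i)] $|u|\lesssim\ep$ and $0\le z(\hat\vt)-z(\vt^*)\lesssim\ep^2$;
\item[(ii)] $|Gu-\p e(\vt^*)|\lesssim\ep^2$ and $|2\{z(\hat\vt)-z(\vt^*)\}-G[u^{\otimes2}]|\lesssim\ep^3$;
\item[(iii)] if $\ep$ is small enough, then $z$ has a $(\chi/8)$-peak at $\hat\vt$.
\end{enumerate}
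\end{lem}

\begin{proof}
We have $0\le z(\hat\vt)-z(\vt^*)\le-\chi|u|^2+\ep|u|$. This gives (i), with $|u|\le\ep/\chi$.

If $\ep<\chi^2$, then $\hat\vt$ is interior and $0=\p z(\hat\vt)=-Gu+\p e(\vt^*)+O(|u|^2+\ep|u|)$. Otherwise $|Gu-\p e(\vt^*)|\lesssim\ep\lesssim\ep^2$. This is the first bound in (ii). Inserting it into the expansion $z(\hat\vt)-z(\vt^*)=\p e(\vt^*)\cdot u-\frac12G[u^{\otimes2}]+O(\ep^3)$ gives the second.

Since $G\ge2\chi I$, there is $\rho\in(0,\chi]$ such that $-\p^2y\ge\frac32\chi I$ on the open ball of radius $\rho$ about $\vt^*$. Let $\ep\le\frac\chi2\min(1,\rho)$. Then $|u|\le\rho/2$, $\p z(\hat\vt)=0$, and $-\p^2z\ge\chi I$ on the ball. This gives the peak inequality there. If $t=|\vt-\vt^*|\ge\rho$, then $z(\vt)-z(\hat\vt)\le-\chi t^2+\ep t\le-\chi t^2/2$ and $|\vt-\hat\vt|\le2t$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}\label{sec:pfest}
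Put $\YY_{i,n}=\mu(g_i\cdot F_h)$, so that $T^{-1}\HH_{i,n}=\YY_{i,n}+T^{-1/2}\GG_n(g_i)$. Lemmas \ref{lem:bias} and \ref{lem:mom}(iii) give, without using Assumption \ref{A4},
\begin{equation}\label{unif}
\|\YY_{i,n}-\YY_i\|_{\mathcal C^3(\overline\Theta)}\lesssim h^k,\qquad
\|T^{-1}\HH_{i,n}-\YY_{i,n}\|_{\mathcal C^2(\overline\Theta)}=O^*(T^{-1/2}).
\end{equation}
Let $\gam_n^*$ maximize $\YY_{1,n}$, and let $\al_n^*$ maximize $\YY_{2,n}(\gam_n^*,\cdot)$. Apply Lemma \ref{lem:det} with these two functions as $z$, first with $y=\YY_1$ and then with $y=\YY_2(\gam^*,\cdot)$. In both cases $\ep\lesssim h^k$. Hence $\theta_n^*=(\gam_n^*,\al_n^*)=\theta^*+O(h^k)$, and the two functions have $(\chi/8)$-peaks at $\gam_n^*$ and $\al_n^*$.

We may therefore apply the lemma again, to the pairs
\begin{equation}\label{pairs}
(y,z)=\big(\YY_{1,n},\,T^{-1}\HH_{1,n}\big),\qquad
(y,z)=\big(\YY_{2,n}(\gam_n^*,\cdot),\,T^{-1}\HH_{2,n}(\ges,\cdot)\big).
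\end{equation}
Write $\hat u_n=(\hat u_\gam,\hat u_\al)=\sqrt T(\tes-\theta_n^*)$. For the first pair $\ep=O^*(T^{-1/2})$, so $\hat u_\gam=O^*(1)$. For the second pair,
\[
e=T^{-1/2}\GG_n(g_2(\ges,\cdot))+\YY_{2,n}(\ges,\cdot)-\YY_{2,n}(\gam_n^*,\cdot).
\]
Thus again $\ep=O^*(T^{-1/2})$, and $\hat u_\al=O^*(1)$. By \eqref{unif}, the values of $\sqrt T\p e$ at the two peaks are
\[
\GG_n(\psi_\gam)+o^*(1)\qquad\text{and}\qquad\GG_n(\psi_\al)-\Gam_{\al\gam}\hat u_\gam+o^*(1).
\]
The two matrices $G$ tend to $\Gam_\gam$ and $\Gam_\al$. Lemma \ref{lem:det}(ii) now yields
\begin{equation}\label{lin}
\hat u_n=\Gam^{-1}\GG_n(\psi)+o^*(1).
\end{equation}
Lemma \ref{lem:clt} and $\hat u_n=O^*(1)$ give the convergence of moments. The last claim follows from $T|\theta_n^*-\theta^*|^2\lesssim nh^{2k+1}$. \qed

\subsection{Proof of Theorem \ref{thm:aic}}
The field $U_{i,n}=T^{-1/2}(\HH_{i,n}-\overline\HH_{i,n})$ equals $\GG_n(g_i)-E\GG_n(g_i)$. It is centered at each nonrandom point, and its $\mathcal C^2$-norm is $O^*(1)$. Expanding about $\theta_n^*$ gives
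\[
\mfb_{i,n}=\sqrt T\,E[U_{i,n}(\tes)-U_{i,n}(\theta_n^*)]=E[\p_\theta U_{i,n}(\theta_n^*)\cdot\hat u_n]+O(T^{-1/2}).
\]
By Lemma \ref{lem:mom}, $\p_\theta U_{i,n}(\theta_n^*)=\GG_n(\p_\theta g_i(\theta^*))+o^*(1)$. By \eqref{lin}, Lemma \ref{lem:clt} and uniform integrability,
\[
\mfb_{i,n}\to E\big[\GG(\p_\theta g_i(\theta^*))\cdot\Gam^{-1}\GG(\psi)\big]=\mfb_i .
\]

Next, \eqref{unif} gives $\hat\Gam_n=\Gam_n+O^*(T^{-1/2})$ with nonrandom $\Gam_n\to\Gam$. So $\hat\Gam_n$ leaves a fixed neighborhood of $\Gam$ with probability $O(T^{-q})$ for every $q$. Since always $|\hat\Gam_n^-|\le\sqrt{T_n}$, we obtain $\hat\Gam_n^-=\Gam^{-1}+o^*(1)$, and likewise for $\hat\Gam_{\gam,n}^-$. Finally, Lemma \ref{lem:mom}(iii), applied to each batch, shows that replacing $\tes$ by $\theta^*$ inside $\hat\sigma_n$ costs $O^*(1)|\tes-\theta^*|=o^*(1)$. Lemma \ref{lem:clt} now gives $\hat\mfb_{i,n}=\mfb_i+o^*(1)$. \qed

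\subsection{Proof of Theorem \ref{thm:bic}}
Consider either pair in \eqref{pairs}. Let $\vt_n^*$ be its peak, $p$ its dimension, and $\zeta_n=\sqrt T\ep=O_p(1)$. Since $\p y(\vt_n^*)=0$,
\[
-K|u|^2-\zeta_n|u|\le T\{z(\vt_n^*+T^{-1/2}u)-z(\vt_n^*)\}\le-\frac\chi8|u|^2+\zeta_n|u|
\]
on the parameter space. The prior is bounded above, and it is bounded away from zero on $\{|u|\le1\}$ for large $n$. Changing variables to $u$ gives
\[
\log\int e^{Tz(\vt)}\pi_i(\vt)d\vt=Tz(\vt_n^*)-\frac p2\log T+O_p(1).
\]
By Lemma \ref{lem:det}(i), $Tz(\vt_n^*)=T\max z+O_p(1)$. \qed

\subsection{Proofs of Theorems \ref{thm:bicsel} and \ref{thm:aicsel}}\label{sec:pfsel}
By \eqref{unif}, $T^{-1}\max\HH_{1,n}\cip\max\YY_1$ for each scale candidate. For $m_1\in\mfM_1$ we have $\ges\cip\gam^*$, and hence $T^{-1}\max\HH_{2,n}(\ges,\cdot)\cip\max\YY_2(\gam^*,\cdot)$ for each drift candidate. All penalties are $o_p(T)$. For $\hat\mfb_{i,n}$ this follows from the truncation and Lemma \ref{lem:mom}(iii). Both criteria therefore select a pair in $\mfM_1\times\mfM_2$ with probability tending to one. This proves Theorem \ref{thm:aicsel}(i).

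For such a pair put $\rho_n=T^{-1/2}+h^k$ and
\[
\Lambda_1=2\{\HH_{1,n}(\ges)-\HH_{1,n}(\gam^*)\},\qquad
\Lambda_2=2\{\HH_{2,n}(\ges,\aes)-\HH_{2,n}(\ges,\al^*)\}.
\]
Apply Lemma \ref{lem:det} to the functions $z$ of \eqref{pairs}, now with $y=\YY_1$ and $y=\YY_2(\gam^*,\cdot)$. By \eqref{unif}, $\ep=O^*(\rho_n)$ in the first case, and then also in the second. Hence
\begin{gather}
\tes-\theta^*=O^*(\rho_n),\qquad\Lambda_i=O^*(T\rho_n^2)=O^*(1+nh^{2k+1}),\label{LR1}\\
\Lambda_1=T\Gam_\gam[(\ges-\gam^*)^{\otimes2}]+O^*(T\rho_n^3),\qquad
\Lambda_2=T\Gam_\al[(\aes-\al^*)^{\otimes2}]+O^*(T\rho_n^3).\label{LR2}
\end{gather}
By Assumption \ref{A5}, $\HH_{1,n}(\gam^*)$ is the same random variable for all $m_1\in\mfM_1$. For fixed $m_1$, $\HH_{2,n}(\ges,\al^*)$ is the same for all $m_2\in\mfM_2$. Thus within $\mfM_i$ each criterion equals a common term, plus its penalty, minus $\Lambda_i$.

In Theorem \ref{thm:bicsel}, \eqref{LR1} gives $\Lambda_i=o_p(\lambda_n)$. A candidate of smallest dimension therefore wins with probability tending to one.

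If $nh^{2k+1}\to0$, then $T\rho_n^3\to0$. By \eqref{lin}, \eqref{LR2}, Lemma \ref{lem:clt} and Theorem \ref{thm:aic}, the variables $2\hat\mfb_{i,n}-\Lambda_i$ converge jointly in law to the $\xi_i$. The continuous mapping theorem completes Theorem \ref{thm:aicsel}(ii).

It remains to treat the penalties of \cite{EM}, with $k=1$. They are nonnegative, so we need only identify their limits for correct candidates. By \eqref{bcorrect}, the drift penalty $p_\al$ differs from $\mfb_2$ by a common term. The scale penalty is $\tr(\tilde\Gam_n^{-1}\tilde W_n)$. Here $\tilde\Gam_n$ is the sample mean of $\frac12(\tr(S^{-1}\p_{\gam_i}S\,S^{-1}\p_{\gam_l}S))_{i,l}$ at $\ges$, which tends to $\Gam_\gam$ by Lemma \ref{lem:mom}. Further,
\[
\tilde W_n=T^{-1}\sum_j\omega_j^{\otimes2},\qquad
\omega_j=-\tfrac12(\p_\gam S^{-1})_{j-1}(\ges)\big[(X_{t_j}-X_{t_{j-1}}-ha_{j-1}(\aes))^{\otimes2}\big].
\]
Let $\omega_j'$ be the increment of the martingale $J(\psi_\gam)$ over $(t_{j-1},t_j]$. By \eqref{short}, \eqref{rj} and $\ges\cip\gam^*$, we have $\sum_j|\omega_j-\omega_j'|^2=o_p(T)$. Moreover, $E|\omega_j'|^4\lesssim h$ and $E_{j-1}(\omega_j')^{\otimes2}=\int_0^hP_sw(X_{t_{j-1}})ds$, where $w=\int\omega^{\otimes2}\nu(dz)$ has $\mu$-mean $W_\gam$. Lemma \ref{lem:mom}(i) gives $\tilde W_n\cip W_\gam$, so this penalty tends to $\mfb_1$. This paragraph used only \eqref{design}. \qed

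\subsection{Proof of Proposition \ref{prop:sharp}}
Let $\Pi$ be a Poisson process of rate $\kappa>0$, and let $V_1,V_2,\dots$ be independent $N(0,1)$ variables, independent of $\Pi$. Take $X_0=0$ and
\[
Z_t=\kappa^{-1/2}\Big(\sum_{i\le\Pi_t}V_i,\ \Pi_t-\kappa t\Big)^\top,\qquad A(x)=-\kappa x,\qquad C(x)=\sqrt\kappa\,(1,-x).
\]
Then $X$ is constant between the jumps of $\Pi$ and moves to $V_i$ at the $i$th jump. Hence $P_t(x,\cdot)=e^{-\kappa t}\delta_x+(1-e^{-\kappa t})\mu$ with $\mu=N(0,1)$, and the assumptions on \eqref{sde} hold. We have $E_x(X_t-x)^2=(1-e^{-\kappa t})(1+x^2)$ and
\[
\frac d{ds}\sum_lw_l(1-e^{-ls})=1-(1-e^{-s})^k .
\]
Integrating over $[0,\kappa h]$ shows that the last component of $F_h$ is $(1-\beta_n)S_0$, where $\beta_n\sim(\kappa h)^k/(k+1)$.

Let $c_2(x,\gam)=\sqrt\kappa(\sqrt{\gam_1},-\sqrt{\gam_2}\,x)$ for $\gam\in(1/2,2)^2$, and let $c_1$ be the submodel $\gam_2=1$. Put $\mathbf 1=(1,1)^\top$ and $\varphi(x)=(1,x^2)^\top/(1+x^2)$, so that $S/S_0=\gam\cdot\varphi$. Up to an additive constant,
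\[
\YY_{1,n}(\gam)=-\frac12\mu\Big(\log(\gam\cdot\varphi)+\frac{1-\beta_n}{\gam\cdot\varphi}\Big),
\]
and $\YY_1$ is the same expression with $\beta_n=0$. On $[1/2,2]$ we have $\log s+1/s-1\ge(s-1)^2/8$. So Assumption \ref{A4}(i) holds with $\gam^*=\mathbf 1$, and $G:=\Gam_\gam=\frac12\mu(\varphi^{\otimes2})$ does not depend on $\kappa$. Since $\mathbf 1\cdot\varphi=1$, we have $\p\YY_{1,n}(\mathbf 1)=-\beta_nG\mathbf 1$. Therefore
\[
v:=G^{-1}T^{-1/2}\p\HH_{1,n}(\mathbf 1)=G^{-1}\GG_n(\psi_\gam)-\sqrt T\beta_n\mathbf 1 .
\]
With $s_G=\det G/G_{11}>0$, the identity $G[v^{\otimes2}]-(Gv)_1^2/G_{11}=s_Gv_2^2$ holds for all $v\in\RR^2$. Applying Lemma \ref{lem:det}(ii) to both candidates gives
\[
\Lambda_1^{(2)}-\Lambda_1^{(1)}=s_G(\zeta_n-\sqrt T\beta_n)^2+o_p(1+nh^{2k+1}),
\]
where $\zeta_n=(G^{-1}\GG_n(\psi_\gam))_2\cil\zeta\sim N(0,\tau^2)$. By Remark \ref{rem:correct}, $W_\gam$ is the $\mu$-integral of $\varphi^{\otimes2}$ times a positive function, so $\tau>0$. Taking expectations in the same identity with $v=G^{-1}\GG(\psi_\gam)$ gives $\mfb_1^{(2)}-\mfb_1^{(1)}=s_G\tau^2$.

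In case (i), $\sqrt T\beta_n\to\beta\in(0,\infty]$ along a subsequence. The probability of selecting $c_2$ then tends to $P((\zeta-\beta)^2>2\tau^2)$, read as $1$ when $\beta=\infty$. This exceeds $P(\chi_1^2>2)$.

In case (ii), $nh^{2k+1}\ge\ep_0\log T_n$ along a subsequence, for some $\ep_0>0$. Along it,
\[
(\Lambda_1^{(2)}-\Lambda_1^{(1)})/(nh^{2k+1})\cip s_G\kappa^{2k}/(k+1)^2 .
\]
Choose $\kappa$ so that this limit exceeds $1/\ep_0$. Then $\Lambda_1^{(2)}-\Lambda_1^{(1)}>\log T_n$ with probability tending to one. \qed

\subsection{Proof of Theorem \ref{thm:iff}}\label{sec:pfiff}

\subsubsection{Proof of \textup{(i)}}
The constants in Lemmas \ref{lem:bias}, \ref{lem:mom} and \ref{lem:det} depend on $P$ only through the constants in the assumptions. For large $n$ the order $k_n$ takes finitely many values and $\rho_n\le2T^{-1/2}$. Hence \eqref{LR1} holds uniformly over $\mcp$, which gives the first claim.

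Let $\al^*$ be the optimal drift parameter of the larger model, and choose $\al^\dagger$ so that $a_2(\cdot,\al^\dagger)$ is the optimal drift of the smaller model. In the larger model let $y=\YY_2(\gam^*,\cdot)$ and $z=T^{-1}\HH_{2,n}(\ges,\cdot)$. Then
\[
\delta(P)=y(\al^*)-y(\al^\dagger)\ge\chi|\al^*-\al^\dagger|^2,\qquad\sup|\p(z-y)|=O^*(T^{-1/2}).
\]
Together with \eqref{LR1}, this gives, uniformly over $\mcp$,
\[
\max_\al\HH_{2,n}^{(2)}-\max_\al\HH_{2,n}^{(1)}=T\{z(\al^*)-z(\al^\dagger)\}+O^*(1)=T\delta(P)+O^*\big(1+\sqrt{T\delta(P)}\big).
\]
The GQBIC compares this quantity with $\frac12(p_{\al_2}-p_{\al_1})\log T_n$. By Chebyshev's inequality, both terms of $\mathcal R_n$ are $O(1/\log T_n)$.

\subsubsection{Proof of \textup{(ii)}}
A compensated Poisson process, read modulo its jump size, is a deterministic periodic motion. We give this motion the period $h$ and let it drive a rotation that cancels over every sampling interval.

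\emph{Step 1: the equations.} If $\liminf_n\log(1/h)/\log n$ were positive, then $nh^K\to0$ for some $K$. So $\log(1/h)/\log n\to0$ along an infinite set $\mathcal N$, on which we may assume $h<1$. Put $\eta_n=\exp(-\sqrt{\log n\,\log(1/h)})$. Along $\mathcal N$,
\begin{equation}\label{eta}
\eta_nh^{-l}\to0\ \text{ for every }l,\qquad\eta_nh^2=n^{-o(1)},\qquad T_n=n^{1-o(1)}.
\end{equation}
Fix $n\in\mathcal N$ and $\eta\in\{0,\eta_n\}$. Let $\Pi$ and $\Pi'$ be Poisson processes of rates $1/h$ and $1$, and let $V_1,V_2,\ldots\sim N_2(0,I_2)$, all independent. Write $x=(x_1,y)\in\RR\times\RR^2$ and $v(x)=(0,-y_2,y_1)^\top/(1+|y|^2)$. Define the mechanism $P^{n,\eta}$ by $X_0=0$ and
\begin{gather*}
Z_t=\Big(\sqrt h\,(\Pi_t-t/h),\ \sum_{i\le\Pi_t'}V_i,\ \Pi_t'-t\Big)\in\RR^4,\\
A(x)=-x+\eta\cos\big(2\pi x_1/\sqrt h\big)v(x),\qquad C(x)=(I_3,\,-x).
\end{gather*}
Let $\mcp$ be the set of all these mechanisms.

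The process $Z$ is standardized. The cumulants of its first component $Z_t^{(1)}$ are $h^{l/2-1}t\le t$ for $l\ge2$. Thus Assumption \ref{A1} holds uniformly, and $E|Z_t^{(1)}|^q\lesssim(1+t)^q$. The function $v$ and all its derivatives are bounded. By \eqref{eta}, each derivative of $A$ of positive order is bounded uniformly over $\mcp$. So Assumption \ref{A2}(i) holds uniformly for every $k$.

\emph{Step 2: the transition kernel.} At the $i$th jump of $\Pi'$ the process restarts from $(0,V_i)$. Between restarts, starting from $(x_1,y)$, the first coordinate equals $x_1+Z_t^{(1)}$. Since $\Pi$ is integer valued,
\[
\cos\big(2\pi(x_1+Z_t^{(1)})/\sqrt h\big)=\cos\big(2\pi(x_1/\sqrt h-t/h)\big).
\]
Meanwhile the other two coordinates keep their norm and are rotated by the nonrandom angle
\[
\phi_t(x)=\frac\eta{1+|y|^2}\int_0^t\cos\big(2\pi(x_1/\sqrt h-s/h)\big)ds .
\]
Denote the kernel of this motion by $K_t(x,\cdot)$. A rotation by an angle depending only on $|y|$ preserves $N_2(0,I_2)$. Hence, $s$ time units after the last restart, the law of the process is $\mu_s=\mathcal L(Z_s^{(1)})\otimes N_2(0,I_2)$, for either value of $\eta$. Conditioning on the last restart gives
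\[
P_t(x,\cdot)=e^{-t}K_t(x,\cdot)+\int_0^te^{-s}\mu_s\,ds .
\]
Put $\mu=\int_0^\infty e^{-s}\mu_s\,ds$. For $|f|\le1+|\cdot|^q$,
\[
|P_tf(x)-\mu(f)|\le e^{-t}K_t|f|(x)+\int_t^\infty e^{-s}\mu_s(|f|)ds\lesssim e^{-t/2}(1+|x|^q),
\]
and the moments of $\mu$ are uniformly bounded. Thus Assumption \ref{A3} holds uniformly.

Now $\phi_h(x)=0$ for every $x$, so $P_h$ does not depend on $\eta$. Consequently the sample $(X_{t_j})_{j=0}^n$ has exactly the same law under $P^{n,0}$ and $P^{n,\eta_n}$.

\emph{Step 3: the optimal values.} Take $c(x,\gam)=\sqrt\gam\,C(x)$ with $\gam\in(1/2,2)$. Take $a_2(x,\al)=-\al'x+\al''v(x)$ with $\al=(\al',\al'')\in(0,2)\times(-1,1)$, and let $a_1$ be the submodel $\al''=0$. Then
\[
\YY_1(\gam)-\YY_1(1)=-\tfrac32(\log\gam+1/\gam-1),
\]
so $\gam^*=1$. Since $S_0=I_3+x^{\otimes2}$ and $x\cdot v=0$, up to an additive constant
\[
\YY_2(1,\al)=-\frac12(\al'-1)^2\mu\Big(\frac{|x|^2}{1+|x|^2}\Big)-\frac12\mu\Big(\big\{\al''-\eta\cos(2\pi x_1/\sqrt h)\big\}^2|v|^2\Big).
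\]
Under $\mu$, the coordinate $y$ is $N_2(0,I_2)$ and independent of $x_1$. So $\mu(|v|^2)$ is a positive absolute constant, and $\mu(|x|^2/(1+|x|^2))$ is bounded below by another one. The maximizer is $(1,\al''_*)$, where
\[
\al''_*=\eta\int_0^\infty e^{-s}\cos(2\pi s/h)\,ds=\frac{\eta h^2}{h^2+4\pi^2}\le\frac12,\qquad
\delta(P^{n,\eta})=\frac12\mu(|v|^2)(\al''_*)^2 .
\]
Hence Assumption \ref{A4} holds uniformly for both models, and $\mcp$ is regular.

Both $\al''_*$ and $\delta$ vanish under $P^{n,0}$. By \eqref{eta}, both equal $T_n^{-o(1)}$ under $P^{n,\eta_n}$. For large $n\in\mathcal N$, the two optimal values are therefore more than $2T_n^{-\ep}$ apart, and $\delta(P^{n,\eta_n})\ge T_n^{-\ep}$. The two samples have the same law. So any estimator is at distance at least $T_n^{-\ep}$ from its target with probability at least $1/2$ under one of the two mechanisms. For the same reason, $P^{n,0}(\tilde m_n=2)+P^{n,\eta_n}(\tilde m_n=1)=1$ for any rule. \qed

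\end{document}
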